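\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\E{\mathbb E}\def\P{\mathbb P}\def\Q{\mathbb Q}
\def\W{\mathbb W}\def\D{\mathbb D}\def\BB{\mathbf B}
\def\F{\mathscr F}\def\G{\mathscr G}\def\HH{\mathscr H}\def\L{\mathscr L}\def\PP{\mathscr P}
\def\d{\mathrm d}\def\e{\mathrm e}\def\Ent{\mathrm{Ent}}\def\vv{\varepsilon}
\def\<{\langle}\def\>{\rangle}
\allowdisplaybreaks

\title{\bf Sharp Entropy-Cost Estimates for Conditional McKean-Vlasov SDEs with State and Distribution Dependent Noises}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An entropy-cost estimate is proved for conditional McKean-Vlasov SDEs whose drift, private noise and common noise all depend on both the state and the conditional distribution. If the coefficients are Lipschitz and the private noise is elliptic, the expected relative entropy of two conditional laws at time $t$ is at most $c\{t^{-1}+\log^+(1/w)\}w^2$, where $w$ is the initial Wasserstein distance. The logarithm cannot be removed, so the usual log-Harnack inequality fails in the Lipschitz class, even without common noise. It holds when the mixed increments of the noise coefficients have a square Dini modulus, and a matching lower bound is given for every modulus. The same coupling yields conditional propagation of chaos in relative entropy with interaction in both noises, and it applies to stochastic Hamiltonian systems with multiplicative noise.
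\end{abstract}

\section{Introduction}

When the particles of a mean field system share a common noise, their empirical measure stays random in the limit. A single particle is then described by an SDE whose coefficients depend on its own conditional law, see \cite{CD}. This paper studies how that law depends, in relative entropy, on the initial distribution.

For $q\ge1$, let $\PP_q(\R^d)$ be the set of probability measures with $\|\mu\|_q:=\mu(|\cdot|^q)^{1/q}<\infty$, and let $\W_2$ be the quadratic Wasserstein distance. Put $\Ent(\mu|\nu)=\mu(\log\frac{\d\mu}{\d\nu})$ if $\mu\ll\nu$, and $\Ent(\mu|\nu)=\infty$ otherwise. For a matrix, $|\cdot|$ is the Hilbert-Schmidt norm. For a random variable, $\|\cdot\|_p$ is the $L^p(\P)$-norm.

Fix $T>0$. The private noise $W$ and the common noise $B$ are independent Brownian motions of dimensions $d_W$ and $d_B$, and $(\F^B_t)$ is the filtration of $B$. Initial values are always independent of the noises. We consider
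\begin{equation}\label{E0}
\d X_t=b_t(X_t,\mu_t)\d t+\sigma_t(X_t,\mu_t)\d W_t+\tilde\sigma_t(X_t,\mu_t)\d B_t,\qquad \mu_t=\L_{X_t|\F^B_t},
\end{equation}
on $\R^d$, with measurable coefficients. The conditional laws issued from $\mu_0$ and $\nu_0$ are denoted by $\mu_t$ and $\nu_t$, and the solutions by $X^{\mu_0}$ and $X^{\nu_0}$. Let $P_t^*\mu_0=\L_{X_t^{\mu_0}}$ and $P_tf(\mu_0)=(P_t^*\mu_0)(f)$. Relative entropy is jointly convex, is jointly lower semicontinuous for weak convergence, and decreases under measurable maps. By its chain rule,
\begin{equation}\label{chain}
\Ent(P_t^*\mu_0|P_t^*\nu_0)\le \Ent\big(\L_{(X_t^{\mu_0},B)}\big|\L_{(X_t^{\nu_0},B)}\big)=\E\,\Ent(\mu_t|\nu_t).
\end{equation}
Hence the conditional entropy-cost estimate
\begin{equation}\label{EC}
\E\,\Ent(\mu_t|\nu_t)\le\frac ct\W_2(\mu_0,\nu_0)^2
\end{equation}
implies the log-Harnack inequality
\begin{equation}\label{LH}
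P_t\log f(\mu_0)\le\log P_tf(\nu_0)+\frac ct\W_2(\mu_0,\nu_0)^2,\qquad 0<f\in\mathscr B_b(\R^d).
\end{equation}
The latter is equivalent to the same bound on $\Ent(P_t^*\mu_0|P_t^*\nu_0)$. We refer to \cite{Wbook} for these inequalities and for coupling by change of measure.

Without common noise, \eqref{LH} was proved by Wang \cite{W18} for $\sigma=\sigma(x)$, and by Huang and Wang \cite{HW} for $\sigma=\sigma(\mu)$ through a noise decomposition. Ren and Wang \cite{RW} treated bounded $\sigma(x,\mu)$ by their bi-coupling method, which builds on \cite{BRS}. See \cite{HRW} for weaker continuity in the measure and \cite{QRW} for degenerate equations. The papers \cite{RW,HRW} allow Dini continuous drifts, but they need ${\rm div}(\sigma\sigma^*)$, and not only $\sigma$, to be Lipschitz in the measure.

With common noise, the closest work is that of Huang \cite{H}. There $\sigma=\sigma(x)$ is bounded and distribution free, and \eqref{LH} is obtained by two separate couplings, for $\tilde\sigma=\tilde\sigma(x)$ and for $\tilde\sigma=\tilde\sigma(\mu)$. In the second case \eqref{EC} is proved as well. The same paper gives conditional propagation of chaos in entropy for additive common noise, and treats Hamiltonian systems with state independent noises. For pairwise or smooth interactions, faster rates of entropic propagation of chaos are known, see \cite{JW,La,GGP,AL}, and \cite{N} for distribution free common noise.

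It is natural to ask whether \eqref{EC} holds for the full equation \eqref{E0} as soon as the coefficients are Lipschitz and $\sigma\sigma^*$ is uniformly positive. The answer is no, and the loss can be determined exactly. Let $\phi\le1$ be a modulus of continuity in $x$ for the difference quotients of $\sigma$ and $\tilde\sigma$ in the measure variable. The choice $\phi\equiv1$ is always allowed. Theorem \ref{T1} states that
$$
\E\,\Ent(\mu_t|\nu_t)\le c\bigg\{\frac1t+\int_{w\wedge1}^1\frac{\phi(r)^2}r\d r\bigg\}w^2,\qquad w=\W_2(\mu_0,\nu_0),
$$
and Theorem \ref{T2} shows that the integral is needed for every $\phi$. Thus \eqref{EC} and \eqref{LH} hold throughout the class defined by $\phi$ if and only if $\int_0^1\phi(r)^2r^{-1}\d r<\infty$. No coefficient has to be bounded. Unlike those of \cite{H} in the non-degenerate case, our constants depend on the dimension.

We borrow two ideas from \cite{HW,H}. An additive part is split off the private noise, and it is shifted so as to compensate in advance for the discrepancy produced by the remaining noise. When the latter is multiplicative, there are two new obstacles. First, the future discrepancy depends on the future of the private noise. We therefore predict it, and update the prediction at the times $t-2^{-j}t$. The $j$-th update costs about $w^2\phi(\sqrt{2^{-j}t})^2$, which explains the integral above. Second, the shift anticipates the common noise, so It\^o calculus does not apply to the coupled equation. We round the predictions to a lattice. The coupled process is then selected from a countable family of adapted processes, and a union bound controls the selection.

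The basic assumption is the following.
\begin{enumerate}
\item[{\bf(H)}] The coefficients are bounded at $(x,\mu)=(0,\delta_0)$ uniformly in $t\in[0,T]$, and there is $K>0$ such that each $h\in\{b,\sigma,\tilde\sigma\}$ satisfies
$$|h_t(x,\mu)-h_t(y,\nu)|\le K\big(|x-y|+\W_2(\mu,\nu)\big)$$
for all $t,x,y$ and $\mu,\nu\in\PP_2$.
\end{enumerate}
Under {\bf(H)}, equation \eqref{E0} has a unique solution with $\E\sup_{t\le T}|X_t|^2<\infty$ for each square integrable initial value. Moreover, $\mu_t=\L_{X_t|\F_T^B}$ is a continuous adapted functional of $B$ determined by $\mu_0$. See \cite[Section 2.1]{CD} and \cite[Lemma 1.1]{H}. We need the usual stability estimate with a fourth moment.

\begin{lem}\label{L4}
Under {\bf(H)}, $\sup_{s\le T}\|\W_2(\mu_s,\nu_s)\|_4\le C(K,T)\W_2(\mu_0,\nu_0)$.
\end{lem}

\begin{proof}
Couple the initial values optimally and use the same noises. Put $Z=X^{\mu_0}-X^{\nu_0}$ and $\xi_s=\E(|Z_s|^2|\F_T^B)\ge\W_2(\mu_s,\nu_s)^2$. In It\^o's formula for $|Z_s|^2$, all integrands are bounded by $C(|Z_s|^2+\xi_s)$, which has an integrable supremum. Conditioning on $\F^B_T$ removes the $W$-integral and commutes with the other two. So $\d\xi_s=f_s\d s+\<g_s,\d B_s\>$ with $|f_s|+|g_s|\le C\xi_s$. It\^o's formula, localization and Gronwall's lemma give $\E\xi_s^2\le C\xi_0^2=C\W_2(\mu_0,\nu_0)^4$.
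\end{proof}

Section 2 constructs the coupling. Section 3 contains the entropy-cost estimate, its optimality and the conditional propagation of chaos in the non-degenerate case. Stochastic Hamiltonian systems are treated in Section 4.

\section{Coupling by change of measure}

To cover non-degenerate and degenerate equations at once, fix matrices $A\in\R^n\otimes\R^n$ and $M\in\R^n\otimes\R^d$ such that, for some $0\le l\le n-1$,
\begin{equation}\label{Kal}
{\rm Rank}[A^iM,\ 0\le i\le l]=n.
\end{equation}
Define
$$Q_\tau=\int_0^\tau\e^{-sA}MM^*\e^{-sA^*}\d s,\qquad |z|_\tau=|Q_\tau^{-1/2}z|,\qquad \tau\in(0,T].$$
The norm $|z|_\tau$ decreases in $\tau$. The non-degenerate case is $n=d$, $A=0$, $M=I$, $l=0$, where $|z|_\tau=|z|/\sqrt\tau$.

\subsection{Two matrix lemmas}

The first lemma collects standard facts on the controllability Gramian, cf.\ \cite{S}.

\begin{lem}\label{LG}
There is $C=C(A,M,T)$ such that for $\tau\in(0,T]$, $|r|\le2\tau$, $z\in\R^n$ and $v\in\R^d$,
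$$C^{-1}\tau^{-\frac12}|z|\le|z|_\tau\le C\tau^{-l-\frac12}|z|,\qquad |\e^{rA}z|_{\tau/2}\le C|z|_\tau,\qquad |\e^{rA}Mv|_\tau\le C\tau^{-\frac12}|v|.$$
\end{lem}

\begin{proof}
Let $f(s)=M^*\e^{-sA^*}y$, so that $\<Q_\tau y,y\>=\int_0^\tau|f|^2\d s\le C\tau|y|^2$. By the Cayley-Hamilton theorem, $g(s)=f(\tau s)$ solves a monic linear ODE of order $n$ whose constant coefficients are continuous in $\tau\in[0,T]$. On its solution space the norms $\max_{i<n}|g^{(i)}(0)|$, $\sup_{|s|\le3}|g(s)|$ and $\|g\|_{L^2(0,1/2)}$ are equivalent, uniformly in $\tau$ by compactness. Hence
$$\sup_{|s|\le3\tau}|f(s)|^2+\sum_{i<n}\tau^{2i}|M^*(A^*)^iy|^2\le\frac C\tau\<Q_{\tau/2}y,y\>.$$
With \eqref{Kal}, this bounds each of $\tau^{2l+1}|y|^2$, $\<Q_\tau\e^{rA^*}y,\e^{rA^*}y\>$ and $\tau|M^*\e^{rA^*}y|^2$ by $C\<Q_{\tau/2}y,y\>$. The assertions follow, since $|\cdot|_\tau$ is dual to $y\mapsto\<Q_\tau y,y\>^{1/2}$.
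\end{proof}

The second lemma adapts the noise decomposition of \cite{HW} to unbounded coefficients.

\begin{lem}\label{LS}
Let $\lambda>0$ and $\kappa=\sqrt{\lambda/2}$. There is a $C^2$ map $\Psi$ of $\R^d\otimes\R^{d_W}$ into itself, with bounded first and second derivatives, such that $\Psi(S)\Psi(S)^*=SS^*-\kappa^2I$ whenever $SS^*\ge\lambda I$.
\end{lem}

\begin{proof}
Take a smooth odd function $f$ with $f(r)=r-\sqrt{r^2-\kappa^2}$ for $r\ge\sqrt\lambda$. Since $f\in H^3(\R)$, we have $f(r)=\int\e^{{\rm i}\xi r}\hat f(\xi)\d\xi$ with $\int(1+\xi^2)|\hat f|\d\xi<\infty$. By Duhamel's formula, the first two derivatives of $H\mapsto\e^{{\rm i}\xi H}$ on symmetric matrices are bounded by $|\xi|$ and $\xi^2$. So $H\mapsto f(H)$ is $C^2$ with bounded first and second derivatives. Let $\Psi(S)$ be $S$ minus the upper right block of $f\big(\begin{smallmatrix}0&S\\S^*&0\end{smallmatrix}\big)$. If $S=\sum s_iu_iv_i^*$ is a singular value decomposition, then $\Psi(S)=\sum(s_i-f(s_i))u_iv_i^*$, which gives the identity.
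\end{proof}

\subsection{Construction of the coupling}

Let $W^1,\dots,W^k$ be $d$-dimensional Brownian motions and $\BB$ a Brownian motion of any finite dimension, all independent. Let $(\HH_s)$ be their augmented filtration, and let $\kappa>0$. For $1\le i\le k$, consider
\begin{align}
\d X_s^i&=AX^i_s\d s+M\big\{(b^i_s(X^i_s)+\beta^i_s)\d s+\kappa\,\d W^i_s+(\gamma^i_s(X^i_s)+\alpha^i_s)\d\BB_s\big\},\label{X}\\
\d\bar X_s^i&=A\bar X^i_s\d s+M\big\{b^i_s(\bar X^i_s)\d s+\kappa\,\d W^i_s+\gamma^i_s(\bar X^i_s)\d\BB_s\big\},\label{Xbar}
\end{align}
with deterministic initial values $X_0^i=x^i$ and $\bar X_0^i=y^i$. Here $b^i_s(z)$ and $\gamma^i_s(z)$ are progressive for the filtration of $\BB$, are $K$-Lipschitz in $z$, and belong to $L^2(\d s\times\d\P)$ at $z=0$. The perturbations $\beta^i,\alpha^i$ are square integrable and $(\HH_s)$-progressive.

Fix $t\in(0,T]$ and $p>2$, and put
$$\tau_j=2^{-j}t,\qquad t_j=t-\tau_j,\qquad I_j=[t_j,t_{j+1}],\qquad j\ge0.$$
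A \emph{prediction at time $t_j$} is a process $(\alpha_s^{i,j})_{s\in[t_j,t]}$ which is progressive for the filtration generated by $\BB$ and the stopped motions $W^1_{\cdot\wedge t_j},\dots,W^k_{\cdot\wedge t_j}$. Given predictions, let
$$\theta_{i,j}=\frac1{\tau_j}\int_{t_j}^t\|\alpha^i_s-\alpha^{i,j}_s\|_p^2\,\d s,\qquad
D_i=\frac1t\int_0^t\Big(\frac t{t-s}\Big)^{\frac34}\big(\|\beta^i_s\|_p^2+\|\alpha^i_s\|_p^2\big)\d s+\sum_{j\ge0}\theta_{i,j}.$$

\begin{prp}\label{P}
There is a constant $C$, depending only on $A,M,K,\kappa,p$ and $T$, such that for any choice of predictions,
$$\Ent\big(\L_{(X^1_t,\dots,X^k_t,\BB)}\big|\L_{(\bar X^1_t,\dots,\bar X^k_t,\BB)}\big)\le C\sum_{i=1}^k\big(|x^i-y^i|_t^2+D_i\big).$$
\end{prp}

\begin{proof}
Let $\G_s=\HH_s\vee\sigma(\BB)$. Then $(W^1,\dots,W^k)$ is a $(\G_s)$-Brownian motion. In Steps (i)--(iv) we fix $i$ and drop it from the notation. We may assume $D<\infty$, and we take any $\vv>\sqrt D$. Write
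$$|z|_{(j)}=|z|_{\tau_{j+1}},\qquad M_j(s)=\e^{(t_j-s)A}M.$$
By Lemma \ref{LG},
\begin{equation}\label{nj}
|z|\le C\sqrt{\tau_j}\,|z|_{(j)},\qquad |M_j(s)v|_{(j)}\le C\tau_j^{-1/2}|v|,\qquad s\in[t_j,t].
\end{equation}

{\bf Step (i): the control.} Define
$$\eta_j=\int_{t_j}^tM_j(s)\alpha^j_s\d\BB_s,\qquad J_j(s)=\int_{t_j}^sM_j(r)(\beta_r\d r+\alpha_r\d\BB_r),$$
$$a_j=\vv2^{-j}+|\eta_j|_{(j)}+\sup_{s\in I_j}|J_j(s)|_{(j)}.$$
The variable $\eta_j$ is $\G_{t_j}$-measurable. The definition of $D$ gives $\tau_j^{-1}\int_{t_j}^t\|\alpha_s\|_p^2\d s\le2^{j/4}\vv^2$, $\theta_j\le\vv^2$ and $\int_0^t\|\beta_s\|_p^2\d s\le T\vv^2$. So \eqref{nj}, the Burkholder-Davis-Gundy (BDG) inequality and Minkowski's inequality yield
\begin{equation}\label{aj}
\|a_j\|_p^2\le C2^{j/4}\vv^2.
\end{equation}
Let $G_j\in\Z^n$ be the coordinatewise integer part of $\vv^{-1}2^jQ_{\tau_{j+1}}^{-1/2}\eta_j$, and let $\hat\eta_j=\vv2^{-j}Q_{\tau_{j+1}}^{1/2}G_j$. Then
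\begin{equation}\label{round}
|\hat\eta_j-\eta_j|_{(j)}\le\sqrt n\,\vv2^{-j},\qquad \E|G_j|\le C4^j.
\end{equation}

For a \emph{deterministic} sequence $g=(g_j)_{j\ge0}$ in $\Z^n$, solve successively on $I_0,I_1,\dots$ the equation
\begin{equation}\label{Y}
\d Y^g_s=AY^g_s\d s+M\big\{(b_s(Y^g_s)+u^g_s)\d s+\kappa\,\d W_s+\gamma_s(Y^g_s)\d\BB_s\big\},\qquad Y^g_0=y,
\end{equation}
where $Z^g=Y^g-X$ and
$$v_j^g=\vv2^{-j}Q_{\tau_{j+1}}^{1/2}g_j-Z^g_{t_j},\qquad u^g_s=M_j(s)^*Q_{\tau_{j+1}}^{-1}v^g_j,\qquad s\in[t_j,t_{j+1}).$$
These processes are $(\HH_s)$-adapted, and
\begin{equation}\label{u}
\int_{I_j}M_j(s)u^g_s\d s=v^g_j,\qquad \int_{I_j}|u_s^g|^2\d s=|v^g_j|_{(j)}^2.
\end{equation}
On $[0,t_{j+1})$ they depend on $g$ only through $(g_0,\dots,g_j)$. Thus only countably many equations are involved, and we may substitute $g=G:=(G_j)_{j\ge0}$ in any almost sure statement about them. Objects written without the superscript $g$ are those obtained by this substitution. In particular $v_j=\hat\eta_j-Z_{t_j}$, and $u$ is $(\G_s)$-progressive.

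{\bf Step (ii): the error for deterministic $g$.} On $I_j$ we have $\e^{(t_j-s)A}Z^g_s=F^g_j(s)+U^g_j(s)$, where
\begin{align*}
F^g_j(s)&=Z^g_{t_j}+\int_{t_j}^sM_j(r)u^g_r\d r-J_j(s),\\
U^g_j(s)&=\int_{t_j}^sM_j(r)\big\{(b_r(Y^g_r)-b_r(X_r))\d r+(\gamma_r(Y^g_r)-\gamma_r(X_r))\d\BB_r\big\}.
\end{align*}
Put
$$S^g_j(s)=\vv^24^{-j}+\sup_{r\in[t_j,s]}|F^g_j(r)|_{(j)}^2,\qquad V(s)=S^g_j(s)+|U^g_j(s)|_{(j)}^2.$$
By \eqref{nj}, the drift and diffusion coefficients of $Q_{\tau_{j+1}}^{-1/2}U_j^g$ are bounded by $C\tau_j^{-1/2}|Z_s^g|\le C\sqrt{V(s)}$. The process $S_j^g$ is continuous and increasing, and $S^g_j\le V$, so $\d S_j^g/V\le\d S_j^g/S_j^g$. It\^o's formula therefore gives
$$\d\log(V/S^g_j)\le C\d s+\d m_s,\qquad \d\<m\>_s\le C\d s,$$
for a continuous martingale $m$ with $m_{t_j}=0$. Let $m^g_j=m_{t_{j+1}}$ and $H_j^g=C\tau_j+|m^g_j|$. For some constant $C_0$ we obtain
\begin{equation}\label{U}
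|U^g_j(t_{j+1})|_{(j)}^2\le(\e^{H^g_j}-1)S^g_j(t_{j+1}),\qquad \E\exp\Big[\frac{(m_j^g)^2}{C_0\tau_j}\Big]\le2.
\end{equation}

{\bf Step (iii): the substitution $g=G$.} Let $c_n^{-1}=\sum_{z\in\Z^n}(1+|z|)^{-n-1}$ and
$$\pi_j(g)=2^{-j-1}\prod_{h=0}^jc_n(1+|g_h|)^{-n-1}.$$
These weights sum to $1$ over all $j$ and $(g_0,\dots,g_j)$. By \eqref{U} and \eqref{round}, the variables
$$\Gamma=\sum_{j\ge0}\ \sum_{g_0,\dots,g_j}\pi_j(g)\exp\Big[\frac{(m^g_j)^2}{C_0\tau_j}\Big]\ge1,\qquad \Gamma'=\sum_{j\ge0}8^{-j}(1+|G_j|)\ge1$$
satisfy $\E(\Gamma+\Gamma')\le C$. For all $j$ and $g$ simultaneously, $(m_j^g)^2\le C_0\tau_j\log(\Gamma/\pi_j(g))$. Since $1+|G_h|\le8^h\Gamma'$, we also have $\log(1/\pi_j(G))\le C(j+1)^2(1+\log\Gamma')$. With $L=\sqrt{1+\log(\Gamma+\Gamma')}$, it follows that
\begin{equation}\label{Hj}
H_j\le C(j+1)2^{-j/2}L,\qquad \E\,\e^{L^2}\le C.
\end{equation}

{\bf Step (iv): the energy.} Let $\rho_j=|v_j|_{(j)}$. By \eqref{u}, $F_j(t_{j+1})=\hat\eta_j-J_j(t_{j+1})$. Hence
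\begin{equation}\label{rec}
\e^{-\tau_{j+1}A}v_{j+1}=r_j-U_j(t_{j+1}),\qquad r_j:=\e^{-\tau_{j+1}A}\hat\eta_{j+1}-\hat\eta_j+J_j(t_{j+1}).
\end{equation}
By \eqref{round} and Lemma \ref{LG}, up to an error of $|\cdot|_{(j)}$-norm at most $C\vv2^{-j}$, the vector $r_j$ equals
$$\int_{t_{j+1}}^tM_j(s)(\alpha^{j+1}_s-\alpha_s)\d\BB_s+\int_{t_j}^tM_j(s)(\alpha_s-\alpha^j_s)\d\BB_s+\int_{I_j}M_j(s)\beta_s\d s.$$
So, by \eqref{nj} and the BDG inequality,
\begin{equation}\label{rj}
\sum_j\big\||r_j|_{(j)}\big\|_p^2\le C\sum_j\Big(\vv^24^{-j}+\theta_j+\theta_{j+1}+\int_{I_j}\|\beta_s\|_p^2\d s\Big)\le C\vv^2.
\end{equation}
Next, $Z_{t_j}=\hat\eta_j-v_j$, \eqref{nj} and \eqref{u} give $S_j(t_{j+1})\le C(\rho_j^2+a_j^2)$. Combining this with \eqref{rec}, \eqref{U} and Lemma \ref{LG}, we find $C_1\ge1$ such that
$$\rho_{j+1}^2\le C_1\big\{|r_j|_{(j)}^2+(\e^{H_j}-1)(\rho_j^2+a_j^2)\big\}.$$
Since $1+C_1(\e^{H_j}-1)\le\e^{C_1H_j}$, the sums $\mathcal E_j=\rho_0^2+\dots+\rho_j^2$ satisfy
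$$\mathcal E_{j+1}\le\e^{C_1H_j}\mathcal E_j+C_1|r_j|_{(j)}^2+C_1H_j\e^{H_j}a_j^2.$$
Moreover $\rho_0\le C(|x-y|_t+a_0)$. Iterating and using \eqref{Hj}, we get
$$\int_0^t|u_s|^2\d s=\sum_j\rho_j^2\le C\e^{CL}\Big\{|x-y|_t^2+\sum_j|r_j|_{(j)}^2+\sum_j(j+1)2^{-j/2}a_j^2\Big\}.$$
By \eqref{aj} and \eqref{rj}, the expression in braces has $L^{p/2}$-norm at most $C(|x-y|_t^2+\vv^2)$. By \eqref{Hj}, $\|\e^{CL}\|_{p/(p-2)}$ is bounded by a constant. H\"older's inequality yields
\begin{equation}\label{energy}
\E\int_0^t|u_s|^2\d s\le C(|x-y|_t^2+\vv^2).
\end{equation}
Also $|Z_{t_j}|\le C\sqrt{\tau_j}(\rho_j+a_j)\to0$ in $L^2$, by \eqref{aj} and \eqref{energy}. Therefore
\begin{equation}\label{meet}
Y_{t_j}\to X_t\quad\text{in probability as }j\to\infty.
\end{equation}

{\bf Step (v): change of measure.} Restore the index $i$, and write $W=(W^i)_{i\le k}$, $u=(u^i)_{i\le k}$ and $\tilde W=W+\kappa^{-1}\int_0^\cdot u_s\d s$ on $[0,t]$. We use F\"ollmer's entropy-energy bound (see \cite{Le}) in the form
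\begin{equation}\label{Fol}
\Ent\big(\L_{(\tilde W,\BB)}\big|\L_{(W,\BB)}\big)\le\frac1{2\kappa^2}\E\int_0^t|u_s|^2\d s.
\end{equation}
To check it, first stop $u$ when its energy reaches a level $R$, and set
$$\d\Q=\exp\Big[-\frac1\kappa\int_0^t\<u_s,\d W_s\>-\frac1{2\kappa^2}\int_0^t|u_s|^2\d s\Big]\d\P.$$
Then $\Q=\P$ on $\G_0\supset\sigma(\BB)$, and $\tilde W$ is a $(\G_s)$-Brownian motion under $\Q$. So the left side of \eqref{Fol} is at most $\Ent(\P|\Q)$, which equals the right side. Lower semicontinuity lets $R\to\infty$.

By strong well-posedness of \eqref{Xbar}, $\bar X^i_{t_j}=\Phi^i_j(W^i,\BB)$ for a Borel function $\Phi^i_j$ of the paths on $[0,t_j]$. For deterministic $g$,
$$Y^{i,g}_{t_j}=\Phi^i_j\Big(W^i+\kappa^{-1}\int_0^\cdot u^{i,g}_s\d s,\ \BB\Big)\quad\text{a.s.}$$
Indeed, if $u^{i,g}$ is stopped at energy $R$, this follows from \eqref{Y}, Girsanov's theorem in $(\HH_s)$ and pathwise uniqueness, and one then lets $R\to\infty$. Substituting $g=G^i$ gives $Y^i_{t_j}=\Phi^i_j(\tilde W^i,\BB)$. Hence the entropy of $\L_{((Y^i_{t_j})_i,\BB)}$ relative to $\L_{((\bar X^i_{t_j})_i,\BB)}$ is bounded by the right side of \eqref{Fol}. Let $j\to\infty$, using \eqref{meet} and lower semicontinuity. Finally, apply \eqref{energy} and let $\vv\downarrow\sqrt{D_i}$ for each $i$.
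\end{proof}

\section{Non-degenerate case}

The results of this section concern \eqref{E0}. For use in Section 4, the upper bounds are proved for the more general equation
\begin{equation}\label{E1}
\d X_t=AX_t\d t+M\big\{b_t(X_t,\mu_t)\d t+\sigma_t(X_t,\mu_t)\d W_t+\tilde\sigma_t(X_t,\mu_t)\d B_t\big\},\quad \mu_t=\L_{X_t|\F^B_t},
\end{equation}
on $\R^n$, where $A,M$ satisfy \eqref{Kal} and the coefficients are defined on $[0,T]\times\R^n\times\PP_2(\R^n)$. This equation is itself of the form \eqref{E0}, so Lemma \ref{L4} applies to it.

\subsection{Log-Harnack inequality}

A \emph{modulus} is a nondecreasing function $\phi:(0,\infty)\to(0,1]$ such that $\phi(r)/r$ is nonincreasing. Let
$$\Lambda_\phi(w)=\int_{w\wedge1}^1\frac{\phi(r)^2}r\d r,$$
with the convention that $w^2\Lambda_\phi(w)=0$ for $w=0$.
\begin{enumerate}
\item[{\bf(A$_\phi$)}] {\bf(H)} holds, $\sigma\sigma^*\ge\lambda I$ for some $\lambda>0$, and each $h\in\{\sigma,\tilde\sigma\}$ satisfies, for $x\ne y$,
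\begin{equation}\label{mixed}
|h_t(x,\mu)-h_t(x,\nu)-h_t(y,\mu)+h_t(y,\nu)|\le2K\phi(|x-y|)\W_2(\mu,\nu).
\end{equation}
\end{enumerate}
For $\phi\equiv1$, condition \eqref{mixed} follows from {\bf(H)}.

\begin{thm}\label{T1}
Assume {\bf(A$_\phi$)}. There is $c>0$, depending only on $K,\lambda,T$ and the dimensions, such that for all $\mu_0,\nu_0\in\PP_2(\R^d)$ and $t\in(0,T]$, with $w=\W_2(\mu_0,\nu_0)$,
\begin{equation}\label{main}
\E\,\Ent(\mu_t|\nu_t)\le c\Big\{\frac1t+\Lambda_\phi(w)\Big\}w^2.
\end{equation}
The same quantity bounds $P_t\log f(\mu_0)-\log P_tf(\nu_0)$ for $0<f\in\mathscr B_b(\R^d)$. In particular:
\begin{enumerate}
\item[$(1)$] under {\bf(H)} and $\sigma\sigma^*\ge\lambda I$ alone, \eqref{main} holds with $\Lambda_\phi(w)=\log^+(1/w)$;
\item[$(2)$] if $\int_0^1\phi(r)^2r^{-1}\d r<\infty$, then \eqref{EC} and \eqref{LH} hold, with a constant depending also on this integral.
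\end{enumerate}
\end{thm}

In both cases studied in \cite{H}, the left side of \eqref{mixed} vanishes. So part (2) contains \cite[Theorem 2.2]{H}, and \cite[Theorem 2.1]{H} for Lipschitz drifts. It also applies to $h(x,\mu)=\int\tilde h(x,z)\mu(\d z)$ when $\tilde h$ is Lipschitz and $\nabla_z\tilde h$ is H\"older continuous in $x$ uniformly in $z$. Even the modulus $(\log(\e+1/r))^{-a}$ with $\frac12<a\le1$ is enough.

\begin{proof}
We work with \eqref{E1} and may assume $w>0$. Regard $(\mu_s)$ and $(\nu_s)$ as given functionals of $B$. Let $X^x$ solve \eqref{E1} from $x$ with the measure argument frozen at $\mu_s$, and let $\bar X^y$ solve it from $y$ with the measure argument frozen at $\nu_s$. By \eqref{chain} and convexity, for every coupling $\pi$ of $\mu_0$ and $\nu_0$,
\begin{equation}\label{conv}
\E\,\Ent(\mu_t|\nu_t)\le\int\Ent\big(\L_{(X^x_t,B)}\big|\L_{(\bar X^y_t,B)}\big)\pi(\d x,\d y).
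\end{equation}

{\bf Step (i): splitting the private noise.} Take $\kappa$ and $\Psi$ from Lemma \ref{LS}. Replace $\sigma\,\d W$ by $\kappa\,\d W^1+\Psi(\sigma)\d\bar W$, where $W^1,\bar W,B$ are independent Brownian motions. This does not change the laws in \eqref{conv}. Indeed, evaluate $\sigma$ and $a=\sigma\sigma^*$ along a solution of the new equation, take a further independent Brownian motion $W'$, and set
$$\d\hat W=\sigma^*a^{-1}\big(\kappa\,\d W^1+\Psi(\sigma)\d\bar W\big)+(I-\sigma^*a^{-1}\sigma)\d W'.$$
By L\'evy's theorem $(\hat W,B)$ is a Brownian motion, and $\sigma\,\d\hat W=\kappa\,\d W^1+\Psi(\sigma)\d\bar W$. Uniqueness for the frozen equation gives the claim.

Put $\gamma=(\Psi(\sigma),\tilde\sigma)$, which is Lipschitz in $(x,\mu)$, and $\Delta_s(z;\mu,\nu)=\gamma_s(z,\mu)-\gamma_s(z,\nu)$. The bounds on the derivatives of $\Psi$ give
\begin{align*}
&|\Psi(S_1)-\Psi(S_2)-\Psi(S_3)+\Psi(S_4)|\\
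&\qquad\le C|S_1-S_2-S_3+S_4|+C|S_1-S_2|\big(|S_1-S_3|+|S_2-S_4|\big).
\end{align*}
So, with $r=|z-z'|$, the increment $|\Delta_s(z;\mu,\nu)-\Delta_s(z';\mu,\nu)|$ is at most $C\W_2(\mu,\nu)(\phi(r)+r)$. It is also at most $Cr$. Since $\phi(r)\le(1+r/\rho)\phi(\rho)$, we obtain for every $\rho>0$
\begin{equation}\label{Del}
|\Delta_s(z;\mu,\nu)-\Delta_s(z';\mu,\nu)|\le C\Big(1+\frac{|z-z'|}\rho\Big)\min\big\{\W_2(\mu,\nu)(\phi(\rho)+\rho),\ \rho\big\}.
\end{equation}

{\bf Step (ii): the predictions.} The split equations for $X^x$ and $\bar X^y$ are \eqref{X} and \eqref{Xbar} with $k=1$, $\BB=(\bar W,B)$, coefficients $b_s(\cdot,\nu_s)$ and $\gamma_s(\cdot,\nu_s)$, and
$$\beta_s=b_s(X^x_s,\mu_s)-b_s(X^x_s,\nu_s),\qquad \alpha_s=\Delta_s(X^x_s;\mu_s,\nu_s).$$
Take $p=3$. By Lemma \ref{L4}, $\|\beta_s\|_3+\|\alpha_s\|_3\le Cw$. Let $X^{x,j}$ solve the split equation of $X^x$ with $W^1$ stopped at $t_j$. Then $\alpha_s^j=\Delta_s(X_s^{x,j};\mu_s,\nu_s)$ is a prediction at time $t_j$. The two solutions agree at $t_j$, and afterwards their equations differ only by the term $\kappa M\d W^1$. The BDG and Gronwall inequalities give $\|X^x_s-X^{x,j}_s\|_{12}\le C\sqrt{\tau_j}$ on $[t_j,t]$. By \eqref{Del} with $\rho=\sqrt{\tau_j}$, H\"older's inequality and Lemma \ref{L4},
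$$\theta_j\le C\,\omega_j(w),\qquad \omega_j(w):=\min\big\{w^2(\phi(\sqrt{\tau_j})^2+\tau_j),\ \tau_j\big\}.$$
We claim that
\begin{equation}\label{sum}
\sum_{j\ge0}\omega_j(w)\le Cw^2(1+\Lambda_\phi(w)).
\end{equation}
The indices with $\tau_j\le w^2$ contribute at most $2w^2$. Those with $\tau_j>\frac12$ contribute at most $C(T)w^2$. For the others, use $\sum_j\tau_j\le2T$ and
$$\phi(\sqrt{\tau_j})^2\le\frac2{\log2}\int_{\sqrt{\tau_j}}^{\sqrt{2\tau_j}}\frac{\phi(r)^2}r\d r,$$
where the intervals of integration lie in $[w,1]$ and do not overlap. This proves \eqref{sum}.

Let $\D_t$ be the quadratic Wasserstein distance for the norm $|\cdot|_t$. By Lemma \ref{LG}, $w\le C\D_t(\mu_0,\nu_0)$. Proposition \ref{P}, \eqref{conv} and \eqref{sum} now give
\begin{equation}\label{gen}
\E\,\Ent(\mu_t|\nu_t)\le C\big\{\D_t(\mu_0,\nu_0)^2+w^2\Lambda_\phi(w)\big\}.
\end{equation}
For \eqref{E0} we have $\D_t(\mu_0,\nu_0)^2=w^2/t$, which proves \eqref{main}. The other assertions follow from \eqref{chain} and Young's inequality $\mu(\log f)\le\log\nu(f)+\Ent(\mu|\nu)$.
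\end{proof}

\subsection{Optimality}

\begin{thm}\label{T2}
Let $\phi$ be any modulus, $d=2$ and $T=1$. There is a bounded, time independent $\tilde\sigma$ such that $b=0$, $\sigma=I$ and $\tilde\sigma$ satisfy {\bf(A$_\phi$)}, and there are compactly supported laws $(\mu^\vv)_{\vv\ge0}$ with $\W_2(\mu^\vv,\mu^0)=\vv$ and a constant $c>0$ such that
$$\Ent(P_1^*\mu^\vv|P_1^*\mu^0)\ge c\,\vv^2\Lambda_\phi(\vv)\qquad\text{for all small }\vv>0.$$
The same holds for an equation with $b=0$, $\tilde\sigma=0$ and a bounded, time independent $\sigma$ satisfying {\bf(A$_\phi$)}. In particular, if $\int_0^1\phi(r)^2r^{-1}\d r=\infty$, then \eqref{LH} fails for these equations, whatever the constant.
\end{thm}

\begin{proof}
{\bf Step (i): the coefficients.} Let $m(\mu)$ be the mean of the second coordinate under $\mu$, and let $v(\mu)$ be the minimum of its variance and $1$. The mean and the standard deviation are $1$-Lipschitz for $\W_2$, so $v$ is $2$-Lipschitz. Let $\chi(r)$ be the distance from $r$ to $\R\setminus(\frac14,1)$. Take $d_B=1$ and define
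$$a_j(\mu)=\phi(2^{-j})\,\chi\big(4^j(1-v(\mu))\big)\,\big(|m(\mu)|\wedge4^{-j}\big),$$
$$h(z,\mu)=\sum_{j\ge0}a_j(\mu)\cos(2^jz),\qquad \tilde\sigma(x,\mu)=\binom{1+h(x_1,\mu)}0.$$
For each $\mu$ at most one $a_j(\mu)$ is non-zero. Also $0\le a_j\le4^{-j}$, and $a_j$ is $3\phi(2^{-j})$-Lipschitz. So $h$ is bounded, $1$-Lipschitz in $z$ and $6$-Lipschitz in $\mu$. By the definition of a modulus, $\phi(2^{-j})\min\{2,2^jr\}\le2\phi(r)$. Hence {\bf(A$_\phi$)} holds with $K=6$.

Let $\mu^\vv$ be the product of the uniform law on $[0,2\pi]$ and $\delta_\vv$, where $0\le\vv<1$. The second coordinate of the solution is $\vv$ plus a private Brownian motion, so $m(\mu_s)=\vv$ and $v(\mu_s)=s$. Thus $h_s:=h(\cdot,\mu_s)$ is deterministic, $|h_s|\le\vv$, and the first coordinate $\xi_s$ is a diffusion with generator $(1+h_s+\frac12h_s^2)\partial_z^2$.

{\bf Step (ii): Fourier coefficients.} For an integer $k\ge1$, let $f_s(k)=\E\cos(k\xi_s)$. Since $f_0(k)=0$, It\^o's formula gives
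\begin{equation}\label{Duh}
f_s(k)=-\int_0^sk^2\e^{-k^2(s-r)}\,\E\big[(h_r+\tfrac12h_r^2)(\xi_r)\cos(k\xi_r)\big]\d r.
\end{equation}
In particular $|f_s(k)|\le2\vv$. Writing products of cosines as sums and using this bound, we get
$$\Big|\E\big[(h_r+\tfrac12h_r^2)(\xi_r)\cos(2^j\xi_r)\big]-\tfrac12a_j(\mu_r)\Big|\le3\vv^2.$$
For $\vv>0$, let $J$ be the largest integer with $4^{-J}\ge\vv$, and put $q_j=f_1(2^j)$. The substitution $u=4^j(1-r)$ in \eqref{Duh} yields
\begin{equation}\label{qj}
|q_j+c_*\vv\phi(2^{-j})|\le3\vv^2\quad(0\le j\le J),\qquad c_*:=\frac12\int_{1/4}^1\e^{-u}\chi(u)\d u>0.
\end{equation}

{\bf Step (iii): the entropy.} We use the classical Riesz product argument for lacunary series, cf.\ \cite{Ru}. Let $F(x)=\sum_{j=0}^Jq_j\cos(2^jx_1)$. Under $P_1^*\mu^0$ the first coordinate is uniform modulo $2\pi$. A non-empty signed sum of distinct powers of $2$ is not zero, so every non-empty product of distinct functions $\cos(2^jx_1)$ has mean zero. Since $\e^{qz}\le\cosh q+z\sinh q$ for $|z|\le1$,
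$$(P_1^*\mu^0)(\e^F)\le\prod_{j=0}^J\cosh q_j\le\exp\Big[\frac12\sum_{j=0}^Jq_j^2\Big].$$
On the other hand, $(P_1^*\mu^\vv)(F)=\sum_{j=0}^Jq_j^2$. By Young's inequality and \eqref{qj},
$$\Ent(P_1^*\mu^\vv|P_1^*\mu^0)\ge\frac12\sum_{j=0}^Jq_j^2\ge\frac{c_*^2\vv^2}4\sum_{j=0}^J\phi(2^{-j})^2-\frac92(J+1)\vv^4.$$
The last term is $o(\vv^2)$. The sum of the $\phi(2^{-j})^2$ is at least $\phi(1)^2$, and by monotonicity of $\phi$ it is also at least $\Lambda_\phi(\sqrt\vv)\ge\frac12\Lambda_\phi(\vv)$. This proves the lower bound.

For the example without common noise, regard $B$ as a third component of the private noise, with coefficient matrix $(I,\tilde\sigma)$. The laws $P_s^*\mu^\vv$ are unchanged.
\end{proof}

\begin{rem}
In \cite[Theorem 2.1]{H}, where both noise coefficients are distribution free, the drift need only be one-sided Lipschitz. Once the noise depends on the distribution, the entropy cannot be bounded in terms of the one-sided constant.

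To see this, take $d=2$, $\sigma=I$, $\tilde\sigma(\mu)=(m(\mu),0)^*$ and $b_t(x)=(\beta_t(x_1),0)$. Start from $\delta_{(0,\vv)}$ with $\vv\in\{0,1\}$. The first coordinate is a diffusion with drift $\beta$ and noise coefficient $\sqrt{1+\vv}$. Fix a smooth $\psi\ge0$ with $\psi(r)=0$ for $r\le0$ and $\psi(r)=r^2$ for $r\ge1$. Choose a smooth $V\ge0$ with $V=0$ on $[-1,1]$ and $V(z)=R+\psi(|z|-\e^{3R/2})$ for $|z|\ge2$. The diffusion $\d Z_s=-V'(Z_s)\d s+\sqrt{1+\vv}\,\d W_s$, $Z_0=0$, converges to the law proportional to $\e^{-2V/(1+\vv)}$. As $R\to\infty$, the mass of $[-2,2]$ under this law tends to $1$ for $\vv=0$ and to $0$ for $\vv=1$. So the relative entropy of the two laws of $Z_S$ is arbitrarily large for suitable $R$ and $S$.

Now let $L=\|V''\|_\infty$ and $\vartheta(s)=c^2\int_0^s\e^{-2Lr}\d r$, with $c>0$ chosen so that $\vartheta(S)=1$. The process defined by $\xi_{\vartheta(s)}=c\,\e^{-Ls}Z_s$ has noise coefficient $\sqrt{1+\vv}$ and a nonincreasing drift $\beta_t$ which does not depend on $\vv$. Thus $\Ent(P_1^*\delta_{(0,1)}|P_1^*\delta_{(0,0)})$ is unbounded over drifts with one-sided Lipschitz constant $0$.
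\end{rem}

\subsection{Conditional propagation of chaos}

Let $W^1,\dots,W^N$ be independent private noises, and consider the particle system
\begin{equation}\label{PS}
\d X^{i,N}_t=b_t(X^{i,N}_t,\hat\mu^N_t)\d t+\sigma_t(X^{i,N}_t,\hat\mu^N_t)\d W^i_t+\tilde\sigma_t(X^{i,N}_t,\hat\mu^N_t)\d B_t,
\end{equation}
where $\hat\mu^N_t=\frac1N\sum_{i=1}^N\delta_{X^{i,N}_t}$. Its initial law is exchangeable with finite second moment, and it may be singular with respect to $\mu_0^{\otimes N}$. Let $\mu^{k,N}_t$ be the conditional law of the first $k$ particles given $\F^B_t$. For $q>2$, set
$$R_{n,q}(N)=N^{-\frac{q-2}q}+\begin{cases}N^{-1/2},&n<4,\\ N^{-1/2}\log(1+N),&n=4,\\ N^{-2/n},&n>4.\end{cases}$$
We exclude the borderline exponents, namely $q=4$ if $n\le4$ and $q=\frac{2n}{n-2}$ if $n>4$. With $n$ the dimension of the state space, put
$$w_N^2=\frac1N\W_2(\mu_0^{N,N},\mu_0^{\otimes N})^2,\qquad \vv_N^2=w_N^2+R_{n,q}(N),\qquad \ell_{k,N}=\Lambda_\phi(\vv_N)+\log^+\frac k{N\vv_N^2}.$$

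\begin{thm}\label{T3}
Assume {\bf(A$_\phi$)} and $\mu_0\in\PP_q(\R^d)$. There is $C>0$ such that for all $1\le k\le N$ and $t\in(0,T]$,
\begin{equation}\label{poc}
\E\,\Ent(\mu^{k,N}_t|\mu_t^{\otimes k})\le Ck\Big\{\frac{w_N^2}t+\vv_N^2(1+\ell_{k,N})\Big\}.
\end{equation}
If $\sigma$ and $\tilde\sigma$ are distribution free, the term $\ell_{k,N}$ can be omitted.
\end{thm}

The last assertion extends \cite[Theorem 2.3(2)]{H} to multiplicative common noise. In general $\ell_{k,N}\le3\log^+(1/\vv_N)$, so Lipschitz interaction in both noises costs at most a logarithm. If $\int_0^1\phi(r)^2r^{-1}\d r<\infty$, then $\ell_{k,N}$ is bounded for $k\le\sqrt N$. We do not claim that the rate in \eqref{poc} is optimal.

The proof needs slightly more than the first moment of the empirical transport cost.

\begin{lem}\label{LE}
Let $\xi_1,\dots,\xi_N$ be i.i.d.\ with law $\mu\in\PP_q(\R^n)$, and let $p_0=q\wedge4$. Then
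$$\Big\|\W_2\Big(\frac1N\sum_{i=1}^N\delta_{\xi_i},\mu\Big)\Big\|_{p_0}^2\le C(n,q)\|\mu\|_q^2R_{n,q}(N).$$
\end{lem}

\begin{proof}
Let $\Theta=N\W_2(\frac1N\sum_i\delta_{\xi_i},\mu)^2$ and $r=p_0/2\in(1,2]$. By \cite[Theorem 1]{FG}, $\E\Theta\le CN\|\mu\|_q^2R_{n,q}(N)$. Let $\Theta^i$ be obtained by replacing $\xi_i$ with an independent copy $\xi_i'$. Write an optimal plan for $\Theta$ as $\frac1N\sum_i\delta_{\xi_i}\otimes\pi_i$, where $\frac1N\sum_i\pi_i=\mu$. Keeping the same $\pi_i$ shows that $\Theta^i-\Theta\le2|\xi'_i|^2+2\pi_i(|\cdot|^2)$. By symmetry and Jensen's inequality,
$$\sum_i\E|\Theta^i-\Theta|^r=2\,\E\sum_i\big((\Theta^i-\Theta)^+\big)^r\le CN\|\mu\|_q^{2r}.$$
The martingale differences of $\Theta$ are $\E(\Theta-\Theta^i|\xi_1,\dots,\xi_i)$. Since $r\le2$, Burkholder's inequality gives $\|\Theta-\E\Theta\|_r\le CN^{1/r}\|\mu\|_q^2$. It remains to note that $N^{1/r-1}\le CR_{n,q}(N)$.
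\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We treat \eqref{E1} and its particle system. Split each private noise into $(W^i,\bar W^i)$ as in the proof of Theorem \ref{T1}. By the same argument, this preserves the joint law of the particles and $B$. Let $X^i$ solve the split equation frozen at $\mu_s$ and driven by $(W^i,\bar W^i,B)$. Choose $(X_0^i)_{i\le N}$ with law $\mu_0^{\otimes N}$, optimally coupled with $(X_0^{i,N})_{i\le N}$. After symmetrizing the coupling, $\E|X_0^{i,N}-X_0^i|^2=w_N^2$ for each $i$. Write $\|\cdot\|_{r,0}$ for the $L^r$-norm conditional on all initial values.

{\bf Step (i): the empirical measure.} Put
$$\zeta_s=\W_2(\hat\mu_s^N,\mu_s),\quad \tilde\zeta_s=\W_2\Big(\frac1N\sum_i\delta_{X^i_s},\mu_s\Big),\quad \varrho_s^2=\frac1N\sum_i|X^{i,N}_s-X^i_s|^2,$$
so that $\zeta_s\le\varrho_s+\tilde\zeta_s$. Given $B$, the $X_s^i$ are i.i.d.\ with law $\mu_s$. By linear growth, $\sup_{s\le T}\E\|\mu_s\|_q^q<\infty$. So Jensen's inequality and Lemma \ref{LE} give
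$$\E\|\tilde\zeta_s\|_{p_0,0}^2\le\|\tilde\zeta_s\|_{p_0}^2\le CR_{n,q}(N).$$
The BDG inequality in $\R^{nN}$, whose constant does not depend on the dimension, gives
$$\|\varrho_s\|_{p_0,0}^2\le C\varrho_0^2+C\int_0^s\big(\|\varrho_r\|_{p_0,0}^2+\|\tilde\zeta_r\|_{p_0,0}^2\big)\d r.$$
By Gronwall's lemma,
\begin{equation}\label{zeta}
\sup_{s\le T}\E\|\zeta_s\|_{p_0,0}^2\le C\vv_N^2.
\end{equation}

{\bf Step (ii): the predictions.} Condition on the initial values. We apply Proposition \ref{P} to the pairs $(X^{i,N},X^i)_{i\le k}$, with $p=(2+p_0)/2$ and
$$\BB=(B,\bar W^1,\dots,\bar W^N,W^{k+1},\dots,W^N).$$
Matrices acting on $(\bar W^i,B)$ are extended by zero columns. The perturbations are
$$\beta^i_s=b_s(X^{i,N}_s,\hat\mu^N_s)-b_s(X^{i,N}_s,\mu_s),\qquad \alpha^i_s=\Delta_s(X^{i,N}_s;\hat\mu^N_s,\mu_s),$$
and both are bounded by $C\zeta_s$.

Let $(X^{i,N,j})_{i\le N}$ be the particle system with $W^1,\dots,W^k$ stopped at $t_j$, and let $\hat\mu^{N,j}$ be its empirical measure. Apply the BDG and Gronwall inequalities first to the whole system and then to a single particle. For every $r\ge2$ and $s\in[t_j,t]$ we get
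\begin{equation}\label{stop}
\|\W_2(\hat\mu^N_s,\hat\mu^{N,j}_s)\|_{r,0}^2\le C_r\frac{k\tau_j}N,\qquad \|X^{i,N}_s-X^{i,N,j}_s\|_{r,0}^2\le C_r\tau_j.
\end{equation}

If $k\tau_j>N\vv_N^2$, take $\alpha^{i,j}=0$. Then $\E\theta_{i,j}\le C\vv_N^2$ by \eqref{zeta}, and there are at most $C(1+\log^+\frac k{N\vv_N^2})$ such indices. Otherwise take $\alpha^{i,j}_s=\Delta_s(X_s^{i,N,j};\hat\mu^{N,j}_s,\mu_s)$, so that
$$|\alpha^i_s-\alpha^{i,j}_s|\le|\Delta_s(X^{i,N}_s;\hat\mu_s^N,\mu_s)-\Delta_s(X^{i,N,j}_s;\hat\mu_s^N,\mu_s)|+C\W_2(\hat\mu^N_s,\hat\mu^{N,j}_s).$$
Since $p<p_0$, H\"older's inequality with \eqref{Del}, \eqref{zeta} and \eqref{stop} gives $\E\theta_{i,j}\le C\omega_j(\vv_N)+Ck\tau_j/N$. The sum of $k\tau_j/N$ over these indices is at most $2\vv_N^2$. By \eqref{sum} we conclude that
$$\E D_i\le C\vv_N^2(1+\ell_{k,N}).$$
If the noise coefficients are distribution free, then $\alpha^i=0$, and zero predictions give $\E D_i\le C\vv_N^2$.

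By Lemma \ref{LG}, $\E|X_0^{i,N}-X_0^i|_t^2\le Ct^{-2l-1}w_N^2$. Average the bound of Proposition \ref{P} over the initial values, and use convexity and the chain rule. This yields
\begin{equation}\label{pocgen}
\E\,\Ent(\mu^{k,N}_t|\mu_t^{\otimes k})\le Ck\Big\{\frac{w_N^2}{t^{2l+1}}+\vv_N^2(1+\ell_{k,N})\Big\},
\end{equation}
without $\ell_{k,N}$ in the distribution free case. For $l=0$ this is \eqref{poc}.
\end{proof}

\section{Conditional stochastic Hamiltonian system}

Let $A_0$ be an $m\times m$ matrix and $M_0$ an $m\times d$ matrix. For $X_t=(X^{(1)}_t,X^{(2)}_t)\in\R^{m+d}$ and $\mu_t=\L_{X_t|\F^B_t}$, consider
\begin{equation}\label{SH}
\begin{cases}
\d X^{(1)}_t=\{A_0X^{(1)}_t+M_0X^{(2)}_t\}\d t,\\
\d X^{(2)}_t=b_t(X_t,\mu_t)\d t+\sigma_t(X_t,\mu_t)\d W_t+\tilde\sigma_t(X_t,\mu_t)\d B_t.
\end{cases}
\end{equation}
Both noise coefficients may depend on both components and on the conditional law.
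\begin{enumerate}
\item[{\bf(B$_\phi$)}] {\bf(A$_\phi$)} holds on $\R^{m+d}\times\PP_2(\R^{m+d})$, and ${\rm Rank}[A_0^iM_0,\ 0\le i\le l-1]=m$ for some $1\le l\le m$.
\end{enumerate}
System \eqref{SH} is \eqref{E1} with $n=m+d$, $A=\big(\begin{smallmatrix}A_0&M_0\\0&0\end{smallmatrix}\big)$ and $M=\binom0I$. Since $A^iM=\binom{A_0^{i-1}M_0}0$ for $i\ge1$, condition \eqref{Kal} holds with the same $l$.

\subsection{Log-Harnack inequality}

\begin{thm}\label{T4}
Assume {\bf(B$_\phi$)}. There are $c,c'>0$ such that for all $\mu_0,\nu_0\in\PP_2(\R^{m+d})$ and $t\in(0,T]$, with $w=\W_2(\mu_0,\nu_0)$,
\begin{align*}
\E\,\Ent(\mu_t|\nu_t)&\le c\inf_\pi\int\Big\{\frac{|x^{(1)}-y^{(1)}|^2}{t^{2l+1}}+\frac{|x^{(2)}-y^{(2)}|^2}t\Big\}\pi(\d x,\d y)+c\,w^2\Lambda_\phi(w)\\
&\le c'\Big\{\frac1{t^{2l+1}}+\Lambda_\phi(w)\Big\}w^2,
\end{align*}
where $\pi$ runs over the couplings of $\mu_0$ and $\nu_0$. The same bounds hold for $P_t\log f(\mu_0)-\log P_tf(\nu_0)$, $0<f\in\mathscr B_b(\R^{m+d})$. If $l$ is the least integer in the rank condition, the exponent $2l+1$ cannot be lowered.
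\end{thm}

For comparison, \cite[Theorem 3.1]{H} has state independent noises and the exponent $4l-1$.

\begin{proof}
Write $z=(z^{(1)},0)+Mz^{(2)}$. Lemma \ref{LG} gives $|z|_t^2\le C(t^{-2l-1}|z^{(1)}|^2+t^{-1}|z^{(2)}|^2)$. The upper bounds follow from \eqref{gen} and \eqref{chain}.

For $b=0$, $\sigma=I$ and $\tilde\sigma=0$ the solutions are Gaussian, and $\Ent(P_t^*\delta_z|P_t^*\delta_0)=\frac12|z|_t^2$. If $l$ is minimal, there is a unit vector $z$ with $M^*(A^*)^iz=0$ for all $i<l$. Then $\<Q_tz,z\>\le Ct^{2l+1}$, and so $|z|_t^2\ge\<Q_tz,z\>^{-1}\ge C^{-1}t^{-2l-1}$.
\end{proof}

\subsection{Conditional propagation of chaos}

The particle system for \eqref{SH} is obtained by replacing $(X,W,\mu_t)$ with $(X^{i,N},W^i,\hat\mu^N_t)$. We keep the notation and the conditions on the initial law from Section 3.3, now with $n=m+d$.

\begin{thm}\label{T5}
Assume {\bf(B$_\phi$)} and $\mu_0\in\PP_q(\R^{m+d})$. There is $C>0$ such that for all $1\le k\le N$ and $t\in(0,T]$,
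$$\E\,\Ent(\mu^{k,N}_t|\mu_t^{\otimes k})\le Ck\Big\{\frac{w_N^2}{t^{2l+1}}+\vv_N^2(1+\ell_{k,N})\Big\}.$$
If $\sigma$ and $\tilde\sigma$ are distribution free, the term $\ell_{k,N}$ can be omitted.
\end{thm}

\begin{proof}
This is \eqref{pocgen} for the matrices $A$ and $M$ above.
\end{proof}

\end{document}
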